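\documentclass[11pt]{article} 
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Resonances in a constant magnetic field as the field tends to zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the resonances of a Schr\"odinger operator in three dimensions are unstable under a weak constant magnetic field. As the field tends to zero, resonances do have limits in the lower half plane. These limits solve a different equation from the zero field resonances, one which depends on where the real axis is crossed. We calculate the displacement of a narrow shape resonance and the asymptotics of the resonances near the Landau levels. At the end we show that the decay law is nevertheless stable, uniformly in time.
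\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to find out what becomes of the resonances of
$$H_B=(p-A)^2+V(x),\qquad A=\tfrac B2(-x_2,x_1,0),\qquad p=-i\nabla,$$
in $L^2(\R^3)$ when $B\downarrow0$. The potential $V$ is real, bounded and compactly supported, and $A$ generates a field of strength $B$ along the $x_3$ axis. By the work of Avron, Herbst and Simon \cite{AHS}, the discrete eigenvalues of $H=p^2+V$ are stable when the field is turned on. We ask whether the resonances of $H$ are stable too. For an electric field this question was raised by Herbst and Rama \cite{HR}. In one dimensional models the answer is negative for a constant field \cite{HR,HM,JY,FH} and positive for an alternating one \cite{HR}. The resonances of $H_B$ have been studied for $B\to\infty$ (see \cite{W}) and, by Bony, Bruneau and Raikov \cite{BBR1,BBR2}, near a Landau level for fixed $B$. Bound and quasi-bound states of a short range potential in a weak field are treated in the physics literature \cite{DD,K}. To our knowledge the stability of the resonances of $H$ has not been decided, and the limits of the resonances of $H_B$ have not been identified.

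\vspace{.1in}

By a resonance we mean a pole of the continued resolvent in the open lower half plane $\C_-$. The Landau levels $\Lambda_n=(2n+1)B$ are branch points of the resolvent of $H_B$, so we have to say where the real axis is crossed. We call \emph{sheet $E$} the copy of $\C_-$ which is reached from the upper half plane through the point $E\ge0$. These are all the lower half planes which border on the physical upper half plane. For $B=0$ the choice of $E>0$ makes no difference. We find the following as $B\downarrow0$.

\begin{enumerate}
\item[1)] In $\C_-$ the resonances on sheet $E$ converge, with multiplicities, to the zeros of a function $D_E$ which is built from the scattering amplitude of $H$. This is shown in Section \ref{away}.

\item[2)] The resonances of $H$ are lost. For every $V$, a given resonance is a zero of $D_E$ for at most a discrete set of $E$. For generic $V$, no resonance is a zero of any $D_E$. These are our main results, and they are in Section \ref{loss}.

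\item[3)] A shape resonance of small width $\Gamma$, produced by a spherical barrier, is replaced by a limit point at a distance of exact order $\Gamma^{3/2}$ when we cross directly above it. This is calculated in Section \ref{narrow}.

\item[4)] The resonances which approach the crossing point $E>0$ have the form $\Lambda_m-B^2\alpha^2+o(B^2)$. Here $\alpha$ lies in the spectrum of the scattering amplitude restricted to the directions perpendicular to the field. See Section \ref{landau}.
\end{enumerate}

In Section \ref{decay} we show that none of this affects the decay law to leading order. Throughout, $z$ and $E$ stay in bounded sets. We do not treat the sheets which are reached by crossing the continuous spectrum several times.

The instability has a different source than in an electric field, where the continued free resolvent is exponentially large in the inverse field. Here the continued free resolvent converges, but not to the continued resolvent of $p^2$. The latter is obtained by moving an integral over the transverse energy into the complex plane, and a sum over Landau levels cannot follow.

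\section{The continued resolvent}\label{setup}

Let $\Omega$ be an open ball centered at $0$ outside of which $V=0$, and let $\chi$ be its indicator function. We regard cut-off resolvents as operators in $L^2(\Omega)$, and write $\|\cdot\|_2$ for the Hilbert-Schmidt norm. In integral kernels we use
$$x=(x_\perp,x_3),\qquad \rho=|x_\perp-y_\perp|,\qquad s=x_3-y_3,\qquad r=|x-y|.$$
If $\Im w\le0$, then $\sqrt w$ denotes the root in the closed fourth quadrant.

We have $H_{B,0}:=H_B-V=h_B+p_3^2$ with $h_B=\sum_{n\ge0}\Lambda_n\Pi_n$ acting in $L^2(\R^2)$. The orthogonal projection $\Pi_n$ has kernel $(B/2\pi)\ell_n$, where
\begin{equation}\label{elln}
\ell_n=e^{-B\rho^2/4-iB(x_1y_2-x_2y_1)/2}L_n(B\rho^2/2)
\end{equation}
and $L_n$ is the Laguerre polynomial (see \cite{BBR1}). Since $\ell_n$ is a positive semidefinite kernel which equals $1$ on the diagonal, $|\ell_n|\le1$. Let $g(\kappa)$ have kernel
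$$g(\kappa;s)=\frac{ie^{i\kappa|s|}}{2\kappa},$$
so that $g(\kappa)=(p_3^2-\kappa^2)^{-1}$ if $\Im\kappa>0$. For non-real $z$ the resolvent $(H_{B,0}-z)^{-1}$ is the sum of the operators $\Pi_n\otimes g(\kappa_n)$, with $\kappa_n^2=z-\Lambda_n$ and $\Im\kappa_n>0$. We continue this sum from the upper half plane through $E$, passing just to the left of $E$ if it is a Landau level. The result is
\begin{equation}\label{KBE}
K_{B,E}(z)=\sum_{n\ge0}\chi\big(\Pi_n\otimes g(\kappa(\Lambda_n))\big)\chi,\qquad
\kappa(\mu)=\begin{cases}\phantom{-}\sqrt{z-\mu},&\mu<E,\\ -\sqrt{z-\mu},&\mu\ge E.\end{cases}
\end{equation}
This operator is Hilbert-Schmidt. By \cite[Proposition 3]{BBR1}, the resonances of $H_B$ on sheet $E$ are the zeros of
$$D_{B,E}(z)={\det}_2\big(I+VK_{B,E}(z)\big),$$
and the multiplicity of a resonance is the order of the zero. We recall from \cite[Chapter 9]{S} that $\det_2(I+X)$ is holomorphic on the Hilbert-Schmidt class and vanishes exactly when $I+X$ is not invertible. If $I+X$ is invertible and $Y$ is trace class, then
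\begin{equation}\label{prod}
{\det}_2(I+X+Y)={\det}_2(I+X)\,\det\big(I+(I+X)^{-1}Y\big)\,e^{-\tr Y}.
\end{equation}

As Froese and Herbst \cite{FH} do for the Stark operator, we split the continued resolvent into the true resolvent and a jump term, and later express the effect of the jump through scattering data. Since $g(\kappa;s)-g(-\kappa;s)=i\cos(\kappa s)/\kappa$, the difference $K_{B,E}(z)-\chi(H_{B,0}-z)^{-1}\chi$ has kernel
$$\frac i{4\pi}\sum_{\Lambda_n<E}2B\,\ell_n\,\frac{\cos(\sqrt{z-\Lambda_n}\,s)}{\sqrt{z-\Lambda_n}}.$$
This has the form of a Riemann sum with mesh $2B$. Accordingly we put $k=\sqrt z$ and define $K_E(z)$ by the kernel
\begin{equation}\label{KE}
K_E(z;x,y)=\frac{e^{-ikr}}{4\pi r}+\frac i{4\pi}\int_0^EJ_0(\sqrt\mu\,\rho)\,\frac{\cos(\sqrt{z-\mu}\,s)}{\sqrt{z-\mu}}\,d\mu .
\end{equation}

To compare this with the zero field problem we introduce, for any $k,\kappa\in\C$, the operators $G(k)$ and $Q(k,\kappa)$ in $L^2(\Omega)$ with kernels
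$$G(k;x,y)=\frac{e^{ikr}}{4\pi r},\qquad Q(k,\kappa;x,y)=\frac i{4\pi}\int_{-\kappa}^{\kappa}J_0\big(\sqrt{k^2-t^2}\,\rho\big)e^{its}\,dt .$$
Because $J_0$ is even, these are entire functions with values in the Hilbert-Schmidt class. Both kernels are symmetric in $x$ and $y$. Averaging a plane wave over all directions gives $Q(k,k)=G(k)-G(-k)$. The substitution $t=\sqrt{z-\mu}$ shows that the second term in (\ref{KE}) is $Q(k,k)-Q(k,\sqrt{z-E})$. Hence
\begin{equation}\label{GQ}
K_E(z)=G(k)-Q(k,\kappa),\qquad k=\sqrt z,\quad\kappa=\sqrt{z-E}.
\end{equation}
In particular $K_E(z)$ is jointly continuous for $\Im z\le0$ and $E\ge0$, and $K_E(E)=G(\sqrt E)$. We set
\begin{equation}\label{D}
D(k,\kappa)={\det}_2\big(I+V(G(k)-Q(k,\kappa))\big),\qquad D_E(z)=D\big(\sqrt z,\sqrt{z-E}\big).
\end{equation}

\begin{lemma}\label{basic}
The function $D$ is entire on $\C^2$ and has the following properties.
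\begin{enumerate}
\item[(i)] A point $z\in\C_-$ is a resonance of $H$ if and only if $D(\sqrt z,0)=0$.
\item[(ii)] $D(k,0)\ne0$ for $k>0$.
\item[(iii)] $D(k,k)=D(-k,0)\neq0$ if $k=\sqrt z$ and $z\in\C_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $G(k)$ is the continued cut-off resolvent of $p^2$. Thus (i) is the usual description of resonances, and (ii) is Rellich's theorem that there are no outgoing solutions at positive energy. For both see \cite[Chapter 3]{DZ}. In (iii) we have $G(k)-Q(k,k)=G(-k)=\chi(p^2-z)^{-1}\chi$, so a zero would make $z$ a non-real eigenvalue of $H$.
\end{proof}

\section{Convergence of the continued resolvent}\label{conv}

In this section we show that $K_{B,E}(z)$ tends to $K_E(z)$. The convergence is uniform up to the real axis once the term belonging to the nearest Landau level has been removed.

\begin{lemma}\label{laguerre}
For every $M>0$ we have $\ell_n-J_0(\sqrt{\Lambda_n}\,\rho)\to0$ as $B\downarrow0$, uniformly for $\Lambda_n\le M$ and $x,y\in\Omega$.
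\end{lemma}

\begin{proof}
The exponential in (\ref{elln}) tends to $1$ uniformly, and
$$L_n(B\rho^2/2)=\sum_{j\ge0}\frac{(-\rho^2/4)^j}{(j!)^2}\prod_{i=0}^{j-1}2B(n-i)_+ .$$
For fixed $j$ the product differs from $\Lambda_n^j$ by $O(B)$, and both are at most $M^j$. With $\Lambda_n^j$ in place of the product we have the series of $J_0(\sqrt{\Lambda_n}\,\rho)$.
\end{proof}

\begin{proposition}\label{main}
Let $M>0$. Let $\Lambda_m$ be a Landau level nearest to $\Re z$, and let $K^{(m)}$ be the term $n=m$ in (\ref{KBE}). Then
\begin{equation}\label{est}
\|K_{B,E}(z)-K^{(m)}-K_E(z)\|_2\to0\quad\text{as }B\downarrow0,
\end{equation}
uniformly for $0\le E\le M$, $|z|\le M$, $\Im z\le0$, $z\ne\Lambda_m$. For these $E,z$ and $B\le1$,
\begin{equation}\label{near}
\|K^{(m)}\|_2\le CB|z-\Lambda_m|^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The bound (\ref{near}) follows from $|\ell_m|\le1$. By continuity it is enough to prove (\ref{est}) for $\Im z<0$. Let $h_0=p_1^2+p_2^2$. Its spectral measure has kernel $(4\pi)^{-1}J_0(\sqrt\mu\,\rho)\,d\mu$. So (\ref{KE}) is what we get from (\ref{KBE}) on replacing the spectral resolution of $h_B$ by that of $h_0$. Choose a continuous function $0\le\zeta\le1$ with $\zeta(\mu)=1$ for $\mu\le M+1$ and $\zeta(\mu)=0$ for $\mu\ge M+2$. We insert $1=(1-\zeta)+\zeta$ in both spectral resolutions.

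The part with $1-\zeta$ is, for $B\ge0$,
\begin{equation}\label{high}
\chi\,\Phi_z(h_B,p_3^2)\,(H_{B,0}+1)^{-1}\chi,\qquad \Phi_z(\mu,\nu)=(1-\zeta(\mu))\frac{\mu+\nu+1}{\mu+\nu-z}.
\end{equation}
By Mehler's formula $(H_{B,0}+1)^{-1}$ has kernel
$$e^{-iB(x_1y_2-x_2y_1)/2}\int_0^\infty\frac{e^{-t}}{(4\pi t)^{3/2}}\,\frac{Bt}{\sinh Bt}\,
\exp\Big(-\frac{B\rho^2}4\coth Bt-\frac{s^2}{4t}\Big)dt .$$
This converges pointwise to $e^{-r}/4\pi r$ and is dominated by it. Hence $(H_{B,0}+1)^{-1}\chi\to(p^2+1)^{-1}\chi$ in Hilbert-Schmidt norm. On the common core $C_c^\infty(\R^2)$ we have $h_B\to h_0$. Therefore $\Phi_z(h_B,\nu)\to\Phi_z(h_0,\nu)$ strongly for each $\nu\ge0$ (\cite[Theorems VIII.25 and VIII.20]{RS}). After a Fourier transform in $x_3$, dominated convergence gives $\Phi_z(h_B,p_3^2)\to\Phi_z(h_0,p_3^2)$ strongly. It follows that (\ref{high}) converges in Hilbert-Schmidt norm to its value at $B=0$. This is uniform in $z$, since the functions $\Phi_z$ with $|z|\le M$ form a compact set in the supremum norm.

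For the part with $\zeta$ it suffices to show that
\begin{equation}\label{low}
\sum_{n\ne m}2B\,\zeta(\Lambda_n)\,\ell_n\,g(\kappa(\Lambda_n);s)-\int_0^\infty\zeta(\mu)J_0(\sqrt\mu\,\rho)\,g(\kappa(\mu);s)\,d\mu
\end{equation}
tends to $0$ uniformly in $E$, $z$ and $x,y\in\Omega$. On the support of $\zeta$ we have $|g(\kappa(\mu);s)|\le C|\mu-\Re z|^{-1/2}$. Also $|\Lambda_n-\Re z|\ge B|n-m|$. So for any set $\mathcal N$ of $N$ indices different from $m$,
\begin{equation}\label{few}
\sum_{n\in\mathcal N}2B\,\zeta(\Lambda_n)|g(\kappa(\Lambda_n);s)|\le C\sqrt{BN}.
\end{equation}
The sum in (\ref{low}) has $O(1/B)$ terms. By (\ref{few}) and Lemma \ref{laguerre} we may therefore replace $\ell_n$ by $J_0(\sqrt{\Lambda_n}\,\rho)$.

Now fix $\eta>0$. The level $\Lambda_n$ is the midpoint of the cell $[2nB,(2n+2)B]$. Discard the $m$-th cell and the cells which come within $\eta$ of $E$ or of $\Re z$. There are $O(1+\eta/B)$ of these, and they contribute $O(\sqrt{\eta+B})$ to the sum and to the integral. On the remaining cells the integrand has a modulus of continuity which depends on $\eta$ but not on $E,z,x,y$. There the difference of sum and integral tends to $0$ uniformly. We finish by letting $\eta\to0$.
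\end{proof}

\section{Resonances away from the real axis}\label{away}

If $z$ stays in a compact subset of $\C_-$, then $K^{(m)}=O(B)$ by (\ref{near}). Proposition \ref{main} then gives
\begin{equation}\label{Dconv}
D_{B,E}(z)\to D_E(z)\quad\text{uniformly for $(z,E)$ in compact subsets of }\C_-\times[0,\infty).
\end{equation}
The function $D_0$ has no zeros in $\C_-$, by Lemma \ref{basic}(iii). For $E>0$ we have $D_E(z)\to D(\sqrt E,0)\ne0$ as $z\to E$, so $D_E$ does not vanish identically. Hurwitz's theorem now yields

\begin{theorem}\label{limit}
Let $B\downarrow0$ and $E_B\to E\ge0$. Let $z_*\in\C_-$, and let $\nu\ge0$ be the order of vanishing of $D_E$ at $z_*$. If $\delta>0$ is small enough, then for all sufficiently small $B$ the operator $H_B$ has exactly $\nu$ resonances on sheet $E_B$ in the disk $|z-z_*|<\delta$, counted with multiplicity. They converge to $z_*$.
\end{theorem}

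The zeros of $D_E$ can be read off from the scattering amplitude of $H$. Suppose $D(k,0)\ne0$, and let $T=(I+VG(k))^{-1}V$ and $e_\xi(x)=e^{i\xi\cdot x}$. For $\xi,\xi'\in\C^3$ with $\xi\cdot\xi=\xi'\cdot\xi'=k^2$, the continued scattering amplitude is
$$f(\xi,\xi')=-\frac1{4\pi}\int_\Omega e_{-\xi}\,Te_{\xi'}\,dx .$$
We restrict it to the belt
$$\xi(\tau,\varphi)=\big(\sqrt{k^2-\kappa^2\tau^2}\cos\varphi,\ \sqrt{k^2-\kappa^2\tau^2}\sin\varphi,\ \kappa\tau\big),\qquad(\tau,\varphi)\in\Sigma=[-1,1]\times[0,2\pi],$$
where any measurable choice of the root is allowed. Let $\mathcal F(k,\kappa)$ be the operator in $L^2(\Sigma,d\tau\,d\varphi)$ with kernel $f(\xi,\xi')/2\pi$. The integral representation of $J_0$ gives
$$Q(k,\kappa;x,y)=\frac{i\kappa}{8\pi^2}\int_\Sigma e_\xi(x)e_{-\xi}(y)\,d\tau\,d\varphi .$$
Thus $Q$ is a product of two Hilbert-Schmidt operators. Interchanging the factors we find $\det(I-TQ)=\det(I+i\kappa\mathcal F)$ and $\tr VQ=(i\kappa/2\pi)\int V$. With (\ref{prod}) this proves

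\begin{proposition}\label{belt}
If $D(k,0)\ne0$, then
\begin{equation}\label{factor}
D(k,\kappa)=D(k,0)\,\det\big(I+i\kappa\mathcal F(k,\kappa)\big)\,\exp\Big(\frac{i\kappa}{2\pi}\int V\Big).
\end{equation}
In particular, a point $z\in\C_-$ which is not a resonance of $H$ is a limit of resonances on sheet $E$ if and only if $i\kappa\mathcal F(k,\kappa)$ has the eigenvalue $-1$ for $k=\sqrt z$, $\kappa=\sqrt{z-E}$.
\end{proposition}

For $\kappa=k$ the belt is the whole sphere, and $I+ik\mathcal F(k,k)$ is the scattering matrix. The resonances of $H$ belong to $\kappa=0$. This would require $E=z$, which is not real.

\section{Loss of the zero field resonances}\label{loss}

We begin with a statement which holds for every potential. For $z_0\in\C_-$ let
$$\mathcal E(z_0)=\{E\ge0: D_E(z_0)=0\}.$$

\begin{theorem}\label{every}
Let $z_0\in\C_-$, for example a resonance of $H$. The set $\mathcal E(z_0)$ does not contain $0$ and meets each bounded interval in a finite set. If $I\subset[0,\infty)\setminus\mathcal E(z_0)$ is compact, there are $\delta,B_0>0$ such that for $0<B<B_0$ the disk $|z-z_0|<\delta$ contains no resonance of $H_B$ on any sheet $E\in I$.
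\end{theorem}

\begin{proof}
Let $k_0=\sqrt{z_0}$. The entire function $\kappa\mapsto D(k_0,\kappa)$ is nonzero at $\kappa=k_0$ by Lemma \ref{basic}(iii), and this point corresponds to $E=0$. So it has finitely many zeros in any bounded set. The map $E\mapsto\sqrt{z_0-E}$ is injective, which gives the first assertion. For small $\delta$ the function $|D_E(z)|$ is bounded below on $\{|z-z_0|\le\delta\}\times I$, and the second assertion follows from (\ref{Dconv}).
\end{proof}

A common way to select one sheet for each $z$ is to draw the cuts from the Landau levels in a fixed direction $e^{-i\vartheta}$, $0<\vartheta<\pi$. Complex scaling makes a choice of this kind, and $\vartheta=\pi/2$ means continuing straight down. A point $z\in\C_-$ is then taken on the sheet
$$E_\vartheta(z)=\max\{0,\ \Re z+\Im z\cot\vartheta\}.$$
If $z$ is a resonance on this sheet we call it a $\vartheta$-resonance.

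\begin{corollary}\label{angles}
For every $V$ there is a countable set of angles such that, for all other $\vartheta$, no resonance of $H$ is a limit of $\vartheta$-resonances of $H_B$ along any sequence $B\downarrow0$.
\end{corollary}

\begin{proof}
By (\ref{Dconv}) and the continuity of $E_\vartheta$, such a limit $z_0$ satisfies $E_\vartheta(z_0)\in\mathcal E(z_0)$. The function $\vartheta\mapsto E_\vartheta(z_0)$ is strictly increasing where it is positive, so this happens for countably many $\vartheta$. Finally, $H$ has countably many resonances.
\end{proof}

For generic potentials there are no exceptions at all. Let $\mathcal X$ be the space of real continuous functions on $\R^3$ which vanish outside $\Omega$, or the Fr\'echet space of real $C^\infty$ functions with this property. In both cases the real functions in $C_c^\infty(\Omega)$ are dense.

\begin{theorem}\label{generic}
For all $V$ in a dense $G_\delta$ subset of $\mathcal X$, every resonance $z_0$ of $H$ has $\mathcal E(z_0)=\emptyset$. Thus for each resonance $z_0$ and each $M>0$ there are $\delta,B_0>0$ such that, for $0<B<B_0$, the operator $H_B$ has no resonance within distance $\delta$ of $z_0$ on any sheet $E\le M$.
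\end{theorem}

We vary the potential and use first order perturbation theory, as Klopp and Zworski \cite{KZ} do in their proof that resonances are generically simple. The additional point here is that a resonant state of $H$ grows exponentially across the field, while a state belonging to a zero of $D_E$ stays bounded in these directions.

Call a function on an open subset of $\mathcal X$ \emph{regular} if it is continuous and its restrictions to lines are real analytic.

\begin{lemma}\label{zeros}
Let $\mathcal O\subset\C$ be a domain, $L\subset\mathcal O$ compact, and $\mathcal U\subset\mathcal X$ open and nonempty. Let $\Psi(w,V)$ be continuous on $\mathcal O\times\mathcal U$ and holomorphic in $w$, with $\Psi(\cdot,V)\not\equiv0$ for each $V$. Suppose $\Psi(w,V+tW)$ is real analytic in $(w,t)$. Then there are a nonempty open set $\mathcal U'\subset\mathcal U$ and finitely many regular functions $w_j:\mathcal U'\to\mathcal O$ such that, for $V\in\mathcal U'$, the $w_j(V)$ are zeros of $\Psi(\cdot,V)$ and include all its zeros in $L$.
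\end{lemma}

\begin{proof}
Pick a point of $\mathcal U$ and an open set $\mathcal O'\supset L$, relatively compact in $\mathcal O$, on whose boundary $\Psi$ has no zeros at that point. After shrinking $\mathcal U$ there are no zeros on this boundary, and the total multiplicity of the zeros in $\mathcal O'$ is constant. Choose $V_0$ for which the number of distinct zeros in $\mathcal O'$ is largest. For $V$ near $V_0$ these zeros persist and cannot split. A zero of order $\nu$ is then given by $(2\pi i\nu)^{-1}\oint w\,\partial_w\Psi/\Psi\,dw$ over a fixed small circle, and this is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
We display the dependence of $D$ on $V$. Fix a compact set $L\subset\C_-$ and $M>0$. The set
$$\mathcal B=\{V\in\mathcal X:\ D(\sqrt z,0;V)=D_E(z;V)=0\ \text{for some }z\in L,\ E\in[0,M]\}$$
is closed. By Baire's theorem and Theorem \ref{every} it suffices to show that its interior is empty. Suppose that $\mathcal B$ contains a nonempty open set $\mathcal U$.

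\emph{Step 1. We may take $z$ and $E$ to be regular functions of $V$.} Apply Lemma \ref{zeros} to $D(\sqrt z,0;V)$ on $\mathcal O=\C_-$, which gives functions $z_j(V)$. The finitely many relatively closed sets
$$\{V:D_E(z_j(V);V)=0\text{ for some }E\in[0,M]\}$$
cover $\mathcal U'$, so one of them has nonempty interior. Call the corresponding function $z(V)$. Shrink $\mathcal U$ into this interior, so that also $\Im z(V)<-\delta$ on $\mathcal U$ for some $\delta>0$.

Now $D(\sqrt{z(V)},\sqrt{z(V)-E};V)$ is holomorphic in $E$ for $\Im E>-\delta$, and it is nonzero at $E=0$. We apply the lemma and the covering argument once more. After shrinking $\mathcal U$ we have regular functions $z(V)\in\C_-$ and $E(V)\in[0,M]$ for which both
\begin{equation}\label{two}
I+G(\sqrt{z(V)})V\qquad\text{and}\qquad I+K_{E(V)}(z(V))V
\end{equation}
have nontrivial null spaces. The dimensions of these are upper semicontinuous in $V$. Passing to an open set where the first is minimal, and then to one where the second is minimal, we may assume that both are constant.

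\emph{Step 2. A relation between the null vectors.} Fix $V\in\mathcal U\cap C_c^\infty(\Omega)$ and write $z,E,k$ for the values at $V$. Let $u\ne0$ and $v\neq0$ be null vectors of the first and second operator in (\ref{two}). Given $W\in\mathcal X$, put $V_t=V+tW$, and let a dot denote $d/dt$ at $t=0$. Let $K_t=K_{E(V_t)}(z(V_t))$.

There are $t\to0$ and $v_t\to v$ in $L^2(\Omega)$ with $v_t=-K_tV_tv_t$. Indeed, the compact operators $K_tV_t$ converge in norm. So orthonormal bases of the null spaces converge along a subsequence to an orthonormal set of null vectors at $t=0$. This set is a basis because the dimension is constant. Using the symmetry of the kernel of $K_0$ we obtain
$$t\int Wv_tv=\int (V_tv_t)v-\int(Vv)v_t=\int(Vv)\,(K_t-K_0)V_tv_t .$$
We divide by $t$, let $t\to0$, and use (\ref{GQ}) and the chain rule. The same computation applies to $u$. The result is
$$\int Wu^2=c_1\dot z,\qquad\int Wv^2=c_2\dot z+c_3\dot E,$$
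with constants $c_1,c_2,c_3$ that do not depend on $W$. Since $u\ne0$ we have $c_1\ne0$. Choose $\gamma\ne0$ with $\gamma c_3$ real, and let $\beta=\gamma c_2/c_1$. As $\dot E$ is real, $\int W(\gamma v^2-\beta u^2)$ is real for every $W\in\mathcal X$. Therefore
\begin{equation}\label{relation}
\Im(\gamma v^2)=\Im(\beta u^2)\quad\text{in }\Omega .
\end{equation}

\emph{Step 3. Behavior across the field.} Extend $u$ and $v$ to $\R^3$ by
$$u(x)=-\int G(k;x,y)V(y)u(y)\,dy,\qquad v(x)=-\int K_E(z;x,y)V(y)v(y)\,dy .$$
Both functions solve $(-\Delta+V-z)\psi=0$. Let the support of $V$ lie in a closed ball $\{|x|\le R\}\subset\Omega$. Then $u$ and $v$ are real analytic for $|x|>R$, and (\ref{relation}) holds in this whole region. Neither of them vanishes identically there, since $z$ is not an eigenvalue of $H$.

Consider a ray $x=(t\cos\varphi,t\sin\varphi,x_3)$, $t\to\infty$. Along it $v$ is bounded. This follows from (\ref{KE}), because $\Im k<0$ and $|J_0|\le1$ on the real axis. On the other hand, $|x-y|-t$ and $t/|x-y|$ are holomorphic functions of $1/t$ near $0$, uniformly for $|y|\le R$. Hence $u=t^{-1}e^{ikt}U(1/t)$ on the ray, with $U$ holomorphic near $0$.

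If $U\equiv0$ for all rays, then by analyticity $u=0$ for $|x_\perp|>R$, and so for $|x|>R$. This has been excluded. So on some ray $u=ct^{-j}e^{ikt}(1+O(1/t))$ with $c\ne0$. Because $\Im k<0<\Re k$, the modulus and the argument of $u^2$ both tend to infinity along this ray. Since $\Im(\beta u^2)$ is bounded there by (\ref{relation}), we must have $\beta=0$.

It follows that $\gamma v^2$ is real for $|x|>R$. Near a point where $v\neq0$, a nonzero constant multiple of $v$ is then real. This contradicts $-\Delta v=zv$ with $z$ non-real.
\end{proof}

\section{Narrow resonances}\label{narrow}

We now calculate how far a narrow resonance moves. Fix $b>\pi$ and take the barrier
$$V_\lambda=\lambda\,1_{\{\pi<|x|<b\}},\qquad\lambda\to\infty .$$
The lowest Dirichlet eigenvalue of the ball $|x|<\pi$ is $1$. The following facts about the partial wave scattering coefficients $S_l(z)$ are proved in the Appendix. Here $k$ is the root of $z$ near $1$.

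\begin{lemma}\label{barrier}
There is a disk $\mathcal D$ centered at $1$ on which the following hold for large $\lambda$.
\begin{enumerate}
\item[(i)] For $l\ge1$ the function $S_l$ is holomorphic and has no zeros. For each $N$ we have $|S_l-1|\le C_NN^{-l}$, with $C_N$ independent of $\lambda$.
\item[(ii)] There is a point $z_\lambda\in\C_-$, with $z_\lambda\to1$, such that
$$S_0(z)=\sigma_\lambda(z)\Big(1-\frac{i\Gamma}{z-z_\lambda}\Big),\qquad\Gamma=-2\Im z_\lambda .$$
The function $\sigma_\lambda$ is holomorphic and tends to $e^{-2ikb}$ uniformly.
\end{enumerate}
\end{lemma}

The Legendre polynomials satisfy $|P_l|\le C^l$ on bounded subsets of $\C$. So by (i) the expansion
$$f(\xi,\xi')=\sum_{l\ge0}(2l+1)\frac{S_l-1}{2ik}\,P_l(\xi\cdot\xi'/k^2)$$
continues to complex $\xi,\xi'$ and $z\in\mathcal D\setminus\{z_\lambda\}$. We first use (\ref{factor}) with $\kappa=k$. The determinant is then $\prod_lS_l^{2l+1}$, and the left side has no zeros in $\C_-$. Thus $D(k,0)$ has a simple zero at $z_\lambda$ and no other zero in $\mathcal D\cap\C_-$. In other words $z_\lambda$ is a simple resonance of $H$, of width $\Gamma$.

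Next let $\kappa=\sqrt{z-E}$ be small, and choose the root $\sqrt{k^2-\kappa^2\tau^2}$ near $1$. Let $e$ be the constant unit vector in $L^2(\Sigma)$. Since $\Sigma$ has measure $4\pi$, Lemma \ref{barrier} gives
$$\mathcal F=\mathcal F'-\frac{\Gamma\sigma_\lambda(z)}{k(z-z_\lambda)}\,|e\rangle\langle e|,$$
where $\mathcal F'$ is holomorphic and bounded uniformly in $\lambda$. For small $\kappa$ the operator $I+i\kappa\mathcal F'$ is invertible. By (\ref{factor}) and the formula for the determinant of a rank one perturbation, $D_E(z)$ is a nonvanishing function times
\begin{equation}\label{scalar}
z-z_\lambda-\frac{i\kappa\Gamma\sigma_\lambda(z)}k\,\langle e,(I+i\kappa\mathcal F')^{-1}e\rangle
=z-z_\lambda-\frac{i\kappa\Gamma\sigma_\lambda(z)}k\,(1+O(\kappa)).
\end{equation}
The disk $|z-z_\lambda|\le\Gamma/4$ lies in $\C_-$. On it $\kappa\to0$ uniformly as $\lambda\to\infty$ and $E\to1$, so the last term in (\ref{scalar}) is $o(\Gamma)$. By Rouch\'e's theorem there is exactly one zero $z_*$ in the disk, and $z_*-z_\lambda=o(\Gamma)$. Since $|z_\lambda-E|\ge\Gamma/2$, we have $\sqrt{z_*-E}=\sqrt{z_\lambda-E}\,(1+o(1))$. Together with Theorem \ref{limit} we arrive at

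\begin{theorem}\label{threehalves}
Let $\lambda$ be large and $|E-1|$ small. For sufficiently small $B$, the operator $H_B$ with potential $V_\lambda$ has exactly one resonance on sheet $E$ in the disk $|z-z_\lambda|<\Gamma/4$. Its limit $z_*$ as $B\downarrow0$ satisfies
$$z_*-z_\lambda=ie^{-2ib}\,\Gamma\sqrt{z_\lambda-E}\,(1+o(1))\qquad(\lambda\to\infty,\ E\to1).$$
In particular $z_*\ne z_\lambda$. For $E=\Re z_\lambda$ we have
$$z_*-z_\lambda=2^{-1/2}e^{i(\pi/4-2b)}\,\Gamma^{3/2}(1+o(1)).$$
\end{theorem}

The displacement does not depend on $B$. According to the value of $b$, an arbitrarily weak field can make the resonance wider or narrower.

\section{Resonances near the Landau levels}\label{landau}

We turn to the resonances which approach the crossing point. Here the term $K^{(m)}$ cannot be dropped. For fixed $B$ it is responsible for the accumulation of resonances found in \cite{BBR1,BBR2}.

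Fix $E>0$, let $k=\sqrt E$, and define $T$ and $f$ as in Section \ref{away}. Let $F$ be the compact operator in $L^2(0,2\pi)$ with kernel $f(\xi,\xi')/2\pi$, where $\xi=k(\cos\varphi,\sin\varphi,0)$. Let $J$ be the operator in $L^2(\Omega)$ with kernel
$$\frac{J_0(k\rho)}{4\pi}=\frac1{8\pi^2}\int_0^{2\pi}e_\xi(x)e_{-\xi}(y)\,d\varphi .$$
The computation which led to Proposition \ref{belt} gives, for $w\in\C$,
\begin{equation}\label{equator}
{\det}_2\big(I+V(G(k)+wJ)\big)=D(k,0)\det(I-wF)\,e^{-w\tr VJ}.
\end{equation}

\begin{lemma}\label{upper}
Every nonzero eigenvalue $\alpha$ of $F$ has $\Im\alpha>0$.
\end{lemma}

\begin{proof}
Let $Fa=\alpha a$ with $\|a\|=1$. Put $\psi=\int a(\varphi)e_\xi\,d\varphi$ and $\phi=\psi-G(k)T\psi$, so that $T\psi=V\phi$. With the inner product linear in the second entry,
$$-8\pi^2\alpha=\langle\psi,T\psi\rangle=\langle\phi,V\phi\rangle+\langle G(k)T\psi,T\psi\rangle .$$
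Taking imaginary parts we get
$$8\pi^2\Im\alpha=\frac k{16\pi^2}\int_{S^2}|\langle e_{k\omega},T\psi\rangle|^2d\omega .$$
The integrand is continuous. If it vanished identically we would have $Fa=0$.
\end{proof}

\begin{theorem}\label{strings}
Let $B\downarrow0$ and $E_B\to E>0$.
\begin{enumerate}
\item[(i)] Let $\alpha$ be an eigenvalue of $F$ with $\Re\alpha>0$ and algebraic multiplicity $\nu$. Choose $m=m(B)$ with $E_B\le\Lambda_m\to E$. Then on sheet $E_B$ there are exactly $\nu$ resonances, counted with multiplicity, of the form
$$z=\Lambda_m-B^2\alpha^2+o(B^2).$$
\item[(ii)] Conversely, let $z_B\to E$ be resonances on the sheets $E_B$, and let $\Lambda_m$ be a level nearest to $\Re z_B$. Then $(\Lambda_m-z_B)/B^2$ is bounded. Each of its limit points is $0$ or is the square of an eigenvalue $\alpha$ of $F$ with $\Re\alpha\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $z\in\C_-$ with nearest level $\Lambda_m$, define $a$ by $\kappa(\Lambda_m)=iBa$. Then $z=\Lambda_m-B^2a^2$. By (\ref{KBE}), $a$ lies in the open first quadrant if $\Lambda_m\ge E_B$, and in the open third quadrant otherwise. The kernel of $K^{(m)}$ is
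$$\frac1a\cdot\frac{\ell_m\,e^{i\kappa(\Lambda_m)|s|}}{4\pi}.$$
If $z\to E$, then $\Lambda_m\to E$ and $\kappa(\Lambda_m)\to0$. So Lemma \ref{laguerre}, Proposition \ref{main} and (\ref{GQ}) give
\begin{equation}\label{model}
K_{B,E_B}(z)=G(k)+a^{-1}(J+o(1))+o(1)
\end{equation}
in Hilbert-Schmidt norm.

In case (i), (\ref{model}) holds locally uniformly for $a$ in the open first quadrant, and this quadrant contains $\alpha$ by Lemma \ref{upper}. Thus $D_{B,E_B}(\Lambda_m-B^2a^2)$ converges to (\ref{equator}) with $w=1/a$. The limit has a zero of order $\nu$ at $a=\alpha$, and Hurwitz's theorem applies.

In case (ii), let $a_B$ correspond to $z_B$. If $|a_B|\to\infty$ along a sequence, (\ref{model}) gives $D(k,0)=0$, contrary to Lemma \ref{basic}(ii). If $a_B\to\alpha\ne0$, then (\ref{model}) and (\ref{equator}) show that $\alpha$ is an eigenvalue of $F$. It lies in the closed first or third quadrant, and Lemma \ref{upper} excludes the third.
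\end{proof}

So each eigenvalue with $\Re\alpha>0$ produces a string of resonances with spacing $2B$ and widths of order $B^2$. Such eigenvalues exist, for instance, for the potential $\epsilon V$ if $\int V<0$ and $\epsilon>0$ is small. In that case $F=\epsilon F_1+O(\epsilon^2)$, where $F_1$ is self-adjoint with trace $-(4\pi)^{-1}\int V>0$. If $f$ is replaced by a positive constant, the expression $\Lambda_0-B^2\alpha^2$ becomes the weak field bound state energy of Demkov and Drukarev \cite{DD}.

\section{The decay law}\label{decay}

Herbst and Mavi \cite{HM} pointed out, for an electric field, that an instability of the poles calls into question their relation to lifetimes. In our case the survival amplitude of a scattering state is stable for all times at once.

\begin{theorem}\label{time}
Let $\psi$ belong to the absolutely continuous subspace of $H$. As $B\downarrow0$, the spectral measure of $\psi$ for $H_B$ converges in total variation to its spectral measure for $H$. In particular
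$$\sup_{t\in\R}\big|\langle\psi,e^{-itH_B}\psi\rangle-\langle\psi,e^{-itH}\psi\rangle\big|\to0 .$$
\end{theorem}

\begin{proof}
Let $\phi\in L^2$ have compact support, and enlarge $\Omega$ so that it contains this support. Let $m_B$ and $m_0$ be the spectral measures of $\phi$ for $H_B$ and $H$. Let $d_B$ and $d_0$ be the densities of their absolutely continuous parts.

Take $E$ in a compact subinterval of $(0,\infty)$, at distance at least $B^{3/2}$ from the Landau levels. This excludes a set of measure $O(B^{1/2})$. For these $E$, Proposition \ref{main} gives
$$K:=\chi(H_{B,0}-E-i0)^{-1}\chi=K_{B,E}(E)\to G(\sqrt E)$$
uniformly. By Lemma \ref{basic}(ii), $I+VK$ is invertible for small $B$, and
$$d_B(E)=\pi^{-1}\Im\langle\phi,K(I+VK)^{-1}\phi\rangle=d_0(E)+o(1)$$
uniformly as well. Thus $d_B\to d_0$ locally in measure on $(0,\infty)$, and $d_0=0$ on the negative axis. Dominated convergence gives $\int(d_0-d_B)_+\to0$. Since $m_B$ and $m_0$ have the same mass, we can argue as in Scheff\'e's lemma:
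$$\limsup_{B\downarrow0}\|m_B-m_0\|=2\limsup_{B\downarrow0}\,(m_0-m_B)_+(\R)\le2m_{0,\mathrm{sing}}(\R)\le2\|\phi-\psi\|^2 .$$
For any self-adjoint operator, the spectral measures of $\phi$ and $\psi$ differ in total variation by at most $\|\phi-\psi\|(\|\phi\|+\|\psi\|)$. We now let $\phi\to\psi$.
\end{proof}

Two questions remain. We do not know whether the exceptional set $\mathcal E(z_0)$ is nonempty for any resonance $z_0$ of any potential. Also, our proofs use the compact support of $V$, and we have no result for Coulomb forces or for the autoionizing states of atoms.

\section{Appendix - Partial waves for a high barrier}

These estimates are elementary. We include them because we need uniformity in both $l$ and $\lambda$ at complex energies.

\begin{proof}[Proof of Lemma \ref{barrier}]
(i) Fix $E_1>1$ below the second Dirichlet eigenvalue of the ball $|x|<\pi$. We claim that for each $L>0$ and all large $\lambda$,
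\begin{equation}\label{form}
\int_{|x|<b}\big(|\nabla\psi|^2+(V_\lambda-E_1)|\psi|^2\big)>L\int_{|x|=b}|\psi|^2
\end{equation}
for all nonzero $\psi\in H^1(|x|<b)$ whose spherical means vanish. Otherwise there are counterexamples along a sequence $\lambda\to\infty$, which we normalize by $\int_{|x|<b}|\psi|^2+\int_{|x|=b}|\psi|^2=1$. They are bounded in $H^1$, and a weak limit $\psi$ vanishes for $\pi<|x|<b$. By compactness of the embedding in $L^2$ and of the trace, $\|\psi\|=1$ and $\|\nabla\psi\|^2\le E_1$. But $\psi$ lies in $H^1_0(|x|<\pi)$ and is orthogonal to the radial ground state. This contradiction proves (\ref{form}).

Let $\psi_l$ be the regular radial solution with angular momentum $l\ge1$ and energy $z$, where $\Re z\le E_1$. Green's formula and (\ref{form}) show that $\psi_l(b)\ne0$ and that $\beta_l=\psi_l'(b)/\psi_l(b)$ satisfies $\Re\beta_l>L$. Outside the barrier $\psi_l$ is proportional to $j_l+\frac12(S_l-1)h_l$, where $j_l$ and $h_l=h_l^{(1)}$ are the spherical Bessel and Hankel functions. Matching at $|x|=b$ and using the Wronskian $j_lh_l'-j_l'h_l=i/(kb)^2$, we find
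\begin{equation}\label{Sl}
\frac{S_l-1}2=-\frac{j_l}{h_l}-\frac i{kb^2h_l^2\,(\beta_l-kh_l'/h_l)},
\end{equation}
with all these functions evaluated at $kb$. As $l\to\infty$,
$$j_l(w)=\frac{w^l}{(2l+1)!!}(1+o(1)),\qquad h_l(w)=-i\,\frac{(2l-1)!!}{w^{l+1}}(1+o(1)),$$
uniformly on compact subsets of $\C\setminus\{0\}$. By Cauchy's estimate, $h_l'(w)/h_l(w)=-(l+1)/w+o(1)$. Moreover $h_l$ has no real zeros.

Hence there is a small disk $\mathcal D$ centered at $1$ on which $h_l(kb)\neq0$ and $\Re(kh_l'/h_l)\le C$ for all $l$. Take $L=|C|+1$. Then $|\beta_l-kh_l'/h_l|\ge1$, and (\ref{Sl}) shows that $S_l$ is holomorphic and obeys the stated bound. It has no zeros because $S_l(z)\overline{S_l(\bar z)}=1$.

(ii) Let $y(|x|)=|x|\psi_0(|x|)$ equal $\sin k|x|$ for $|x|\le\pi$. With $q=(\lambda-z)^{1/2}$, $\Re q>0$, and $d=b-\pi$, we have
\begin{align*}
y(b)&=\sin k\pi\cosh qd+(k/q)\cos k\pi\sinh qd,\\
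y'(b)&=q\sin k\pi\sinh qd+k\cos k\pi\cosh qd .
\end{align*}
Matching with $e^{-ik|x|}-S_0e^{ik|x|}$ gives
$$S_0=e^{-2ikb}\,\frac{w_+}{w_-},\qquad w_\pm=\frac{y'(b)\pm iky(b)}{q\sinh qd}.$$
We have $w_+(z)=\overline{w_-(\bar z)}$, and $w_\pm\to\sin k\pi$ uniformly on a neighborhood of $\overline{\mathcal D}$. If $\mathcal D$ is small, $w_-$ therefore has exactly one zero $z_\lambda$ there. It is simple and tends to $1$. It is not real, since that would force $y(b)=y'(b)=0$. It is not in the upper half plane, where it would be an eigenvalue of $H$.

By the maximum principle, $w_-/(z-z_\lambda)$ and $w_+/(z-\bar z_\lambda)$ both converge uniformly on $\overline{\mathcal D}$ to $\sin(k\pi)/(z-1)$, which has no zeros there. Thus $S_0=\sigma_\lambda(z)(z-\bar z_\lambda)/(z-z_\lambda)$ with $\sigma_\lambda\to e^{-2ikb}$. Since $\bar z_\lambda=z_\lambda+i\Gamma$, this is the assertion.
\end{proof}

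\end{document}
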